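\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Dc{\mathcal D}
\def\Ec{\mathcal E}\def\Gc{\mathcal G}\def\Kc{\mathcal K}\def\Mc{\mathcal M}
\def\Oc{\mathcal O}\def\Pc{\mathcal P}\def\Sc{\mathcal S}\def\Uc{\mathcal U}
\def\Vc{\mathcal V}
\def\sfE{\mathsf E}\def\sfM{\mathsf M}\def\sfQ{\mathsf Q}\def\sfS{\mathsf S}
\def\sfX{\mathsf X}\def\sfY{\mathsf Y}
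\def\wt{\widetilde}\def\arw{\longrightarrow}
\def\Ku{\mathcal Ku}\def\Serre{\mathbb S}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf RHom}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\pr}{pr}

\title[Intrinsic resolutions and duality of singular GM varieties]
{Intrinsic categorical resolutions and duality of singular Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Kuznetsov--Perry duality for categorical resolutions of singular Gushel--Mukai varieties. It holds in dimensions two to six, for ordinary and special varieties with smooth Grassmannian hull and any number of simple singularities, without generality hypotheses. The proof rests on a general formula. For a Gorenstein variety with isolated singularities, the modification of a Kuznetsov component defined by a Cohen--Macaulay sheaf is the fiber product of that component with a connective cover of its singularity category. Hence equivalences of singular components lift to their resolutions, in every dimension. We also compute the Serre functors of the resolutions, and identify those of special nodal Gushel--Mukai varieties with general Lagrangian as Clifford categories.
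\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sfM\subset\Gr(2,5)$ be a transverse linear section of dimension at least three. In this paper, a Gushel--Mukai (GM) variety with \emph{hull} $\sfM$ is either a quadric section of $\sfM$ with isolated singularities, or the double cover of $\sfM$ branched along such a section. The first kind is called \emph{ordinary} and the second \emph{special}. Thus the hull is always smooth, while the variety may be singular. A GM variety $\sfX$ has dimension $2\leq n\leq6$, and its Kuznetsov component is defined by the semiorthogonal decomposition
\begin{equation}\label{eq:ku}
D^b(\sfX)=\langle\Ku(\sfX),\Oc,\Uc^\vee,\ldots,\Oc(n-3),\Uc^\vee(n-3)\rangle,
\end{equation}
where $\Uc$ is the pullback of the tautological bundle \cite{KP18}.

Each GM variety determines a Lagrangian subspace $A\subset\wedge^3V_6$, where $V_6$ is a six-dimensional vector space \cite{IM,DK}. Two GM varieties whose dimensions have the same parity are \emph{generalized partners} if their Lagrangians are isomorphic. They are \emph{generalized duals} if the Lagrangian of one is isomorphic to the annihilator $A^\perp\subset\wedge^3V_6^\vee$ of the Lagrangian of the other. Kuznetsov and Perry proved that smooth generalized partners and duals have equivalent Kuznetsov components \cite[Theorem 1.6]{KP23}. For a singular variety, the smooth and proper category of interest is a resolution of $\Ku(\sfX)$. We ask whether it too depends only on the Lagrangian.

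\subsection*{Derived categories of nodal GM varieties}
Suppose that $\sfX$ has only nodes. Let $\varphi:\wt\sfX\arw\sfX$ be their blowup, with exceptional divisor $\sfE$. The resolution $\wt\Ku(\sfX)$ is defined by
\begin{equation}\label{eq:resolved_ku}
D^b(\wt\sfX)=\langle\Oc_{\sfE}((n-2)\sfE),\ldots,\Oc_{\sfE}(\sfE),\wt\Ku(\sfX),\Oc,\Uc^\vee,\ldots,\Oc(n-3),\Uc^\vee(n-3)\rangle,
\end{equation}
where each sheaf on $\sfE$ stands for the list of its restrictions to the components of $\sfE$.

Grzelakowski, Rampazzo and Zhang \cite{GRZ} studied this category for general ordinary GM varieties with one node and $3\leq n\leq5$. By flopping $\wt\sfX$ to a quadric fibration over $\PP^2$, they identified it with a Clifford category. They raised the question of a nodal duality theorem, and proved that a general one-nodal fivefold has the same resolved component as some one-nodal threefold \cite[Theorem 3]{GRZ}. Special varieties were left open.

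\subsection*{Main result}
We answer the duality question for all nodal GM varieties, and more generally for those with simple (ADE) singularities. For the latter, $\wt\Ku(\sfX)$ is defined in Section~\ref{sec:simple}. It agrees with Equation~\eqref{eq:resolved_ku} in the nodal case.

\begin{introtheorem}[Theorem~\ref{thm:duality}]\label{thm:intro_duality}
Let $\sfX$ and $\sfX'$ be GM varieties which are generalized partners or generalized duals. Then $\Ku(\sfX)\simeq\Ku(\sfX')$. If $\sfX$ has only simple singularities, or only nodes, then the same holds for $\sfX'$, and
\begin{equation*}
\wt\Ku(\sfX)\simeq\wt\Ku(\sfX').
\end{equation*}
\end{introtheorem}

The first assertion follows by the method of \cite{KP23}. The difficulty is to pass to the resolutions. An equivalence of components carries no evident information about blowups, and here the two blowups may have different dimensions. We show that the resolution can be reconstructed from the singular category alone.

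Let $\sfX$ be any projective Gorenstein variety with isolated singularities, and let $\Kc\subset D^b(\sfX)$ be the right orthogonal of an admissible subcategory of perfect complexes. A maximal Cohen--Macaulay sheaf $M$ having $\Oc_\sfX$ as a direct summand defines a component $\Kc_M$ of the category of perfect modules over $\mathcal End(M)$. Write $\Sc$ for the idempotent-completed singularity category of $\sfX$. It depends only on the abstract category $\Kc$.

\begin{introtheorem}[Theorem~\ref{thm:fiber_product}, Corollary~\ref{cor:lifting} and Proposition~\ref{prop:canonical}]\label{thm:intro_intrinsic}
There is an equivalence
\begin{equation*}
\Kc_M\simeq\Kc\times_{\Sc}\Perf\bigl(\tau_{\leq0}\RHom_\Sc(M,M)\bigr).
\end{equation*}
Consequently, every equivalence $\Kc\simeq\Kc'$ between two such components lifts to an equivalence $\Kc_M\simeq\Kc'_{M'}$ for a suitable $M'$. If the singularities are simple, then
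\begin{equation*}
\wt\Kc=\Kc\times_\Sc\Perf(\tau_{\leq0}\Sc)
\end{equation*}
is a smooth and proper weakly crepant resolution of $\Kc$, functorial with respect to equivalences.
\end{introtheorem}

The second factor in this formula is known. It is the relative singularity category of Burban and Kalck \cite{BK}. For complete local rings of finite Cohen--Macaulay type, Kalck and Yang \cite{KY} showed that it is determined by the ordinary singularity category, and its local description by truncation is due to Booth \cite{Booth}. The point of Theorem~\ref{thm:intro_intrinsic} is that this local category can be glued back to the global one. The intrinsic view of perfect complexes and of crepancy that we use comes from Orlov \cite{Orl06} and Kuznetsov--Shinder \cite{KS}.

\subsection*{Applications}
\subsubsection*{Homological projective duality}
Theorem~\ref{thm:intro_intrinsic} applies regardless of the origin of the equivalence. In particular, the main theorem of homological projective duality lifts to the resolutions of linear sections with simple singularities; see Corollary~\ref{cor:hpd}.

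\subsubsection*{Serre functors}
The resolutions have Serre functors of the same form as the Kuznetsov components of smooth GM varieties \cite[Proposition 2.6]{KP18}.

\begin{introtheorem}[Theorem~\ref{thm:serre_gm}]\label{thm:intro_serre}
Let $\sfX$ be an $n$-dimensional GM variety with simple singularities. The Serre functor of $\wt\Ku(\sfX)$ is $\wt\sigma^{\,n}[2]$, for an autoequivalence $\wt\sigma$ with $\wt\sigma^2\simeq\mathrm{id}$.
\end{introtheorem}

\subsubsection*{Special GM varieties and Clifford categories}
Duality transports the description in \cite{GRZ} to special varieties, to sixfolds, and to partners which fail the generality assumptions made there.

\begin{introtheorem}[Corollary~\ref{cor:clifford}]\label{thm:intro_clifford}
Let $A$ be general among the Lagrangians containing a decomposable vector. Every GM variety $\sfX$ with Lagrangian $A$ or $A^\perp$ is one-nodal. The category $\wt\Ku(\sfX)$ is equivalent to the Clifford category of a Verra threefold if $\dim\sfX$ is odd, and to the twisted derived category of a degree-two $K3$ surface if $\dim\sfX$ is even.
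\end{introtheorem}

We do not treat non-isolated singularities or singular hulls, and we do not prove a converse to Theorem~\ref{thm:intro_duality}. Nor do we settle the main remaining birational question about these varieties: the very general GM fourfold is irrational \cite{BMP}, but our results do not decide whether it is stably rational.

\subsection*{Notations \& conventions}
The ground field is $\CC$. Categories, functors and equivalences are dg-enhanced, and fiber products are homotopy fiber products. Thus an object of $\Cc_1\times_\Cc\Cc_2$ is a pair of objects with an isomorphism between their images in $\Cc$. The notation $\Cc/\Pc$ means the \emph{idempotent completion} of the Verdier quotient. We write $\add(G)$ for the full subcategory of direct summands of finite sums of copies of $G$. A complex of vector spaces is \emph{finite} if its total cohomology is finite-dimensional. Modules are right modules, and MCM means maximal Cohen--Macaulay. A categorical resolution is \emph{weakly crepant} if pullback of perfect complexes is both left and right adjoint to pushforward.

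\section{The categorical resolution as a fiber product}\label{sec:fiber}

\subsection{A reminder on singularity categories}
Throughout Sections~\ref{sec:fiber} and~\ref{sec:simple} we work in the following setting.

\begin{assumption}\label{ass:setting}
The variety $\sfX$ is projective and Gorenstein, of dimension $n\geq2$, with finitely many singular points. We are given a semiorthogonal decomposition $D^b(\sfX)=\langle\Kc,\Ec\rangle$ in which $\Ec$ is admissible and contained in $\Perf(\sfX)$.
\end{assumption}

The case $\Ec=0$ is allowed. Put
\begin{equation*}
\Pc=\Kc\cap\Perf(\sfX),\qquad\Sc=\Kc/\Pc.
\end{equation*}
Let $\pr:D^b(\sfX)\arw\Kc$ be the left adjoint of the inclusion. The cone of $F\arw\pr(F)$ lies in $\Ec$. Hence $\pr$ preserves perfect complexes, and $\Perf(\sfX)=\langle\Pc,\Ec\rangle$.

\begin{lemma}\label{lem:intrinsic}
The following statements hold.
\begin{enumerate}
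\item An object $P\in\Kc$ lies in $\Pc$ if and only if $\RHom(P,F)$ is finite for all $F\in\Kc$.
\item The restricted Yoneda functor identifies $\Kc$ with the category of dg $\Pc$-modules whose values are finite.
\item The functor $\Sc\arw D^b(\sfX)/\Perf(\sfX)$ is an equivalence.
\end{enumerate}
In particular, each of $\Kc$ and $\Pc$ determines the diagram $\Pc\arw\Kc\arw\Sc$, functorially with respect to equivalences.
\end{lemma}
\begin{proof}
An object $P\in D^b(\sfX)$ is perfect exactly when $\RHom(P,F)$ is finite for all $F\in D^b(\sfX)$ \cite[Proposition 1.11]{Orl06}. For $F\in\Ec$ finiteness is automatic, since $F$ is perfect and $\sfX$ is Gorenstein. This proves (1).

The category of dg modules over $\Perf(\sfX)$ is $D_{\mathrm{qc}}(\sfX)$. The modules with finite values form $D^b(\sfX)$, as one sees by pushing forward to a projective space and using Beilinson's resolution of the diagonal. The $\Pc$-modules form the right orthogonal of $\Ec$ in $D_{\mathrm{qc}}(\sfX)$. This gives (2).

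A morphism from a perfect complex $P$ to an object of $\Kc$ factors through $\pr(P)\in\Pc$. The functor in (3) is therefore fully faithful. It is essentially surjective because $F$ and $\pr(F)$ become isomorphic in its target.
\end{proof}

We will use two general facts about a quotient $\Cc/\Cc_0$. First, for $G,G'\in\Cc$ there is an exact triangle
\begin{equation}\label{eq:quotient_hom}
\operatorname*{colim}_{P\to G'}\RHom_\Cc(G,P)\arw\RHom_\Cc(G,G')\arw\RHom_{\Cc/\Cc_0}(G,G'),
\end{equation}
where the filtered homotopy colimit runs over the objects $P\in\Cc_0$ with a map to $G'$ \cite[Theorem I.3.3]{NS}. Second, for every $N\in\Cc/\Cc_0$, the object $N\oplus N[1]$ comes from $\Cc$. Indeed, if $N$ is the image of an idempotent $p$ on an object coming from $\Cc$, then $N\oplus N[1]$ is the cone of $1-p$.

By a \emph{generator} we mean an MCM sheaf of the form $M=\Oc_\sfX\oplus M_0$. We regard it as an object of $\Sc$ by Lemma~\ref{lem:intrinsic}(3).

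\begin{lemma}\label{lem:generators}
Every $F\in D^b(\sfX)$ is isomorphic in $\Sc$ to a generator.
\end{lemma}
\begin{proof}
Truncating a locally free resolution far enough to the left gives $F\simeq N[k]$ in $\Sc$, with $N$ an MCM sheaf and $k\geq0$. Choose a surjection from a vector bundle onto $N^\vee$ and dualize it. Since $\sfX$ is Gorenstein, this embeds $N$ in a vector bundle with MCM cokernel, and the cokernel represents $N[1]$. Repeat this $k$ times and add $\Oc_\sfX$.
\end{proof}

\subsection{Connective covers}
Let $\Mc\subset\Sc$ be a full subcategory closed under finite sums and direct summands. Let $\tau_{\leq0}\Mc$ be the dg category with the same objects and with morphism complexes truncated to degrees at most zero. The functor $\tau_{\leq0}\Mc\arw\Sc$ extends to an exact functor
\begin{equation*}
\Sc_\Mc:=\Perf(\tau_{\leq0}\Mc)\arw\Sc,
\end{equation*}
which we call the \emph{connective cover} of $\Sc$ along $\Mc$. If $\Mc=\add(M)$, then $\Sc_\Mc=\Perf(\tau_{\leq0}\RHom_\Sc(M,M))$.

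\begin{lemma}\label{lem:cover}
Let $\Delta$ be an idempotent-complete pretriangulated category, generated as a thick subcategory by an object $G$, and let $\rho:\Delta\arw\Sc$ be an exact functor. Assume that $\Ext^i_\Delta(G,G)$ vanishes for $i>0$ and maps isomorphically to $\Ext^i_\Sc(\rho G,\rho G)$ for $i\leq0$. Then $\Delta\simeq\Sc_{\add(\rho G)}$ over $\Sc$. Moreover, every autoequivalence of $\Delta$ over $\Sc$ which preserves $\add(G)$ is isomorphic to the identity over $\Sc$.
\end{lemma}
\begin{proof}
Call a dg category connective if its morphism complexes have no cohomology in positive degrees. Truncation is right adjoint to the inclusion of connective dg categories into all dg categories. As $\add(G)$ is connective, the restriction of $\rho$ factors, uniquely up to homotopy, through a functor
\begin{equation*}
\add(G)\arw\tau_{\leq0}\add(\rho G).
\end{equation*}
This functor is fully faithful by hypothesis, and essentially surjective because idempotents split in $\Delta$. Since $\Delta=\Perf(\add(G))$, the first assertion follows. The second follows from the uniqueness of the factorization.
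\end{proof}

\subsection{The gluing theorem}
Fix a generator $M$. Put $\Ac=\mathcal End(M)$, and let $e\in\Ac$ be the projection onto $\Oc_\sfX$, so that $\Ac e=M$ and $e\Ac=M^\vee$. Let $\Perf(\Ac)$ be the category of perfect complexes of $\Ac$-modules. It is idempotent complete, and it is generated by the twists $\Ac(k)$ by powers of a very ample line bundle. Consider the functors
\begin{equation*}
\begin{aligned}
\pi^*&:\Perf(\sfX)\arw\Perf(\Ac),& P&\longmapsto P\otimes M^\vee,\\
\pi_*&:\Perf(\Ac)\arw D^b(\sfX),& G&\longmapsto Ge.
\end{aligned}
\end{equation*}
They satisfy $\pi_*\pi^*\simeq\mathrm{id}$ and $\pi_*\Ac=M$.

\begin{lemma}\label{lem:crepant}
For $P\in\Perf(\sfX)$ and $G\in\Perf(\Ac)$, the functor $\pi_*$ induces isomorphisms
\begin{equation*}
\RHom_\Ac(\pi^*P,G)\simeq\RHom_\sfX(P,\pi_*G),\qquad
\RHom_\Ac(G,\pi^*P)\simeq\RHom_\sfX(\pi_*G,P).
\end{equation*}
\end{lemma}
\begin{proof}
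Both maps are the derived global sections of maps of complexes of sheaves. We may therefore work locally and take $P=\Oc$ and $G=\Ac$. The first map is then the identity of $\Ac e$. The second is $M^\vee\arw\mathbf R\mathcal Hom(M,\Oc)$, which is an isomorphism because $M$ is MCM and $\sfX$ is Gorenstein.
\end{proof}

It follows that $\pi^*$ is fully faithful, and that there is a semiorthogonal decomposition
\begin{equation*}
\Perf(\Ac)=\langle\Kc_M,\pi^*\Ec\rangle,\qquad
\Kc_M:=\{G\in\Perf(\Ac)\mid\pi_*G\in\Kc\}.
\end{equation*}
Set $\Delta=\Perf(\Ac)/\pi^*\Perf(\sfX)$. The proof of Lemma~\ref{lem:intrinsic}(3) also gives $\Delta\simeq\Kc_M/\pi^*\Pc$. The functor $\pi_*$ induces a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Perf(\Ac)\ar[r]\ar[d,"\pi_*"']&\Delta\ar[d,"\rho"]\\
D^b(\sfX)\ar[r]&\Sc.
\end{tikzcd}
\end{equation}

\begin{proposition}\label{prop:cartesian}
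Diagram~\eqref{eq:square} is cartesian.
\end{proposition}
\begin{proof}
Let $\Psi:\Perf(\Ac)\arw D^b(\sfX)\times_\Sc\Delta$ be the induced functor. For $G,G'\in\Perf(\Ac)$, consider the square of morphism complexes given by Diagram~\eqref{eq:square}. By Equation~\eqref{eq:quotient_hom}, the map between its horizontal fibers is
\begin{equation*}
\operatorname*{colim}_{\pi^*P\to G'}\RHom_\Ac(G,\pi^*P)\arw
\operatorname*{colim}_{P\to\pi_*G'}\RHom_\sfX(\pi_*G,P).
\end{equation*}
The first isomorphism of Lemma~\ref{lem:crepant} identifies the indexing categories, and the second identifies the terms. The square of morphism complexes is therefore cartesian, which means that $\Psi$ is fully faithful.

The essential image of $\Psi$ is thus a thick subcategory, since $\Perf(\Ac)$ is idempotent complete. It contains $(P,0)=\Psi(\pi^*P)$ for every perfect complex $P$. Let $Z$ be any object of the fiber product. The $\Delta$-component of $Z\oplus Z[1]$ comes from an object $G\in\Perf(\Ac)$. Hence $Z\oplus Z[1]=(F,G)$, where $F\in D^b(\sfX)$ is equipped with an isomorphism to $\pi_*G$ in $\Sc$. Represent this isomorphism by a roof
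\begin{equation*}
F\arw F'\longleftarrow\pi_*G
\end{equation*}
whose two arrows have perfect cones. We obtain morphisms $(F,G)\arw(F',G)\longleftarrow\Psi(G)$ in the fiber product, both with cones of the form $(P,0)$. So $Z\oplus Z[1]$ lies in the image of $\Psi$, and so does $Z$.
\end{proof}

The next statement is where we need the singularities to be isolated. It is the global form of the local results in \cite{KY,Booth}.

\begin{proposition}\label{prop:relative}
There is an equivalence $\Delta\simeq\Sc_{\add(M)}$ over $\Sc$ which sends $\Ac$ to $M$.
\end{proposition}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:cover} for $G=\Ac$.

Choose a hyperplane section avoiding $\Sing\sfX$. The cone $C$ of the corresponding map $\Ac(k)\arw\Ac(k+1)$ is supported in the smooth locus. There $M$ is locally free, and $\pi^*$ and $\pi_*$ are inverse Morita equivalences. Thus $\pi_*C$ is perfect and $C\simeq\pi^*\pi_*C$. It follows that all the objects $\Ac(k)$ are isomorphic in $\Delta$, so $\Ac$ generates $\Delta$.

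In $D_{\mathrm{qc}}(\sfX)$, the sheaf $M$ is the colimit of the perfect complexes mapping to it. For $G=G'=\Ac$, the first term of Equation~\eqref{eq:quotient_hom} is therefore
\begin{equation*}
\operatorname*{colim}_{P\to M}\mathbf R\Gamma(\sfX,P\otimes M^\vee)=\mathbf R\Gamma(\sfX,M\otimes^{\mathbf L}M^\vee).
\end{equation*}
Consequently,
\begin{equation*}
\RHom_\Delta(\Ac,\Ac)\simeq\mathbf R\Gamma\bigl(\sfX,\operatorname{Cone}(M\otimes^{\mathbf L}M^\vee\arw\mathcal End(M))\bigr).
\end{equation*}
The cohomology sheaves of this cone lie in degrees at most zero and are supported on the finite set $\Sing\sfX$. Hence $\Ext^i_\Delta(\Ac,\Ac)=0$ for $i>0$.

Finally, by Proposition~\ref{prop:cartesian}, the map $\RHom_\Delta(\Ac,\Ac)\arw\RHom_\Sc(M,M)$ has the same cone as $\mathbf R\Gamma(\sfX,\Ac)\arw\RHom_\sfX(M,M)$. This cone is $\mathbf R\Gamma(\sfX,\tau_{\geq1}\mathbf R\mathcal Hom(M,M))$, which lies in positive degrees. The map is therefore an isomorphism on cohomology in degrees at most zero.
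\end{proof}

\begin{theorem}[Theorem~\ref{thm:intro_intrinsic}]\label{thm:fiber_product}
Under Assumption~\ref{ass:setting}, for every generator $M$ there is an equivalence
\begin{equation*}
\Kc_M\simeq\Kc\times_\Sc\Sc_{\add(M)}.
\end{equation*}
It identifies $\pi_*$ with the first projection, and $\pi^*|_\Pc$ with the functor $P\mapsto(P,0)$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:cartesian} and~\ref{prop:relative}, and take the preimage of $\Kc\subset D^b(\sfX)$.
\end{proof}

\begin{corollary}\label{cor:lifting}
Let $(\sfX,\Kc)$ and $(\sfX',\Kc')$ satisfy Assumption~\ref{ass:setting}, and let $\Phi:\Kc\arw\Kc'$ be an equivalence. For every generator $M$ on $\sfX$ there are a generator $M'$ on $\sfX'$ and an equivalence $\wt\Phi:\Kc_M\arw\Kc'_{M'}$ such that
\begin{equation*}
\pi'_*\circ\wt\Phi\simeq\Phi\circ\pi_*,\qquad\wt\Phi\circ\pi^*\simeq\pi'^*\circ\Phi|_\Pc.
\end{equation*}
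\end{corollary}
\begin{proof}
By Lemma~\ref{lem:intrinsic}, $\Phi$ sends $\Pc$ onto $\Pc'$ and induces an equivalence $\Sc\simeq\Sc'$. Use Lemma~\ref{lem:generators} to choose $M'$ isomorphic to $\Phi(\pr M)$ in $\Sc'$. Then $\add(M)$ is sent onto $\add(M')$. Thus $\Phi$ identifies the two diagrams whose fiber products appear in Theorem~\ref{thm:fiber_product}.
\end{proof}

\section{Varieties with simple singularities}\label{sec:simple}

\subsection{The canonical resolution}
We recall three results on MCM modules.
\begin{enumerate}
\item[(a)] Completion gives an equivalence of triangulated categories between $\Sc$ and the product, over $x\in\Sing\sfX$, of the stable categories of MCM modules over $\widehat\Oc_{\sfX,x}$ \cite{Orl11,KMV,BK}.
\item[(b)] A singular complete local Gorenstein $\CC$-algebra with residue field $\CC$ has finitely many indecomposable MCM modules if and only if it is a simple hypersurface singularity \cite{Her,Kno,BGS}.
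\item[(c)] In that case, if an MCM module contains every indecomposable one as a summand, then its endomorphism ring has finite global dimension. This goes back to Auslander; see \cite{Leu}.
\end{enumerate}
When $\sfX$ has simple singularities we define
\begin{equation}\label{eq:canonical}
\wt\Kc:=\Kc\times_\Sc\Perf(\tau_{\leq0}\Sc).
\end{equation}

\begin{proposition}\label{prop:canonical}
Suppose that $\sfX$ has simple singularities.
\begin{enumerate}
\item There is a generator $M$ with $\add(M)=\Sc$, and $\Kc_M\simeq\wt\Kc$ for every such $M$. The category $\wt\Kc$ is a smooth and proper weakly crepant resolution of $\Kc$.
\item If $(\sfX',\Kc')$ satisfies Assumption~\ref{ass:setting} and $\Phi:\Kc\arw\Kc'$ is an equivalence, then $\sfX'$ has simple singularities, and $\Phi$ has a canonical lift $\wt\Phi:\wt\Kc\xrightarrow{\sim}\wt\Kc'$. The assignment $\Phi\mapsto\wt\Phi$ respects compositions and isomorphisms of functors.
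\end{enumerate}
\end{proposition}
\begin{proof}
By (a) and (b), $\Sc$ has finitely many indecomposable objects. Let $N$ be their sum. The object $N\oplus N[1]$ comes from $D^b(\sfX)$, so Lemma~\ref{lem:generators} gives a generator with $\add(M)=\Sc$. For any such generator, Theorem~\ref{thm:fiber_product} gives $\Kc_M\simeq\wt\Kc$, and Lemma~\ref{lem:crepant} gives weak crepancy.

The completion of $M$ at a singular point contains every indecomposable MCM module as a summand. By (c), the stalks of $\Ac$ have finite global dimension, so $\Perf(\Ac)=D^b(\sfX,\Ac)$. The simple modules over $\Ac^{\mathrm{op}}\boxtimes\Ac$ at closed points are exterior products of simple modules, and hence have finite projective dimension. The diagonal bimodule is therefore perfect, so it lies in the thick subcategory generated by the objects $\Ac^{\mathrm{op}}(k)\boxtimes\Ac(l)$. Thus $\Perf(\Ac)$ is smooth. It is proper because $\sfX$ is projective. Both properties pass to the semiorthogonal component $\Kc_M$.

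In (2), the equivalence $\Sc\simeq\Sc'$ shows, by (a) and (b), that $\sfX'$ has simple singularities. The rest follows because Equation~\eqref{eq:canonical} is functorial in $\Kc$, by Lemma~\ref{lem:intrinsic}.
\end{proof}

\begin{corollary}\label{cor:hpd}
Let $\sfX_L$ and $\sfY_L$ be mutually orthogonal linear sections, of the expected dimensions, of two homologically projectively dual smooth projective varieties. Suppose that both are varieties of dimension at least two with isolated singularities, and that $\sfX_L$ has simple singularities. Then so does $\sfY_L$, and the resolutions $\Kc_M$ of their primitive components, for generators as in Proposition~\ref{prop:canonical}(1), are equivalent.
\end{corollary}
\begin{proof}
Both sections are local complete intersections. By \cite[Theorem 6.3]{Kuz07}, their primitive components are equivalent, and the complementary components are restricted from the smooth ambient varieties, so they consist of perfect complexes. After a mutation, both primitive components satisfy Assumption~\ref{ass:setting}. Apply Proposition~\ref{prop:canonical}.
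\end{proof}

\subsection{Comparison with the blowup of the nodes}
Suppose that $\sfX$ has only nodes, and let $\varphi:\wt\sfX\arw\sfX$ be their blowup. Each component of the exceptional divisor $\sfE$ is a smooth quadric of dimension $n-1$, with conormal bundle $\Oc_\sfE(1)$. Define $\wt\Dc$ by
\begin{equation*}
D^b(\wt\sfX)=\langle\Oc_\sfE(2-n),\ldots,\Oc_\sfE(-1),\wt\Dc\rangle.
\end{equation*}

\begin{proposition}\label{prop:nodes}
There is an equivalence
\begin{equation*}
\wt\Kc\simeq\{F\in\wt\Dc\mid\mathbf R\varphi_*F\in\Kc\}.
\end{equation*}
In particular, for a nodal GM variety, Equations~\eqref{eq:resolved_ku} and~\eqref{eq:canonical} define equivalent categories.
\end{proposition}
\begin{proof}
On a component of $\sfE$, let $\Gc$ denote any of the one or two spinor bundles, normalized so that $\Gc$ is globally generated and $\Gc(-1)$ is acyclic. The bundles $\Oc(2-n),\ldots,\Oc$, followed by the spinor bundles, form a full strong exceptional collection \cite{Kap}. There are exact sequences
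\begin{equation}\label{eq:spinor}
0\arw\Gc'(-1)\arw\Oc^{\oplus N}\arw\Gc\arw0,
\end{equation}
with $\Gc'$ again a spinor bundle. Let $\Bc_0$ be generated by $\Oc$ and the spinor bundles.

We use the following case of \cite[Theorems 1 and 2]{Kuz08}. The category $\wt\Dc$ consists of the objects whose restriction to $\sfE$ lies in $\Bc_0$. If $\Vc$ is a vector bundle on $\wt\sfX$ such that $\Vc|_\sfE$ generates $\Bc_0$ and $\mathbf R^{>0}\varphi_*\mathcal End(\Vc)=0$, then
\begin{equation}\label{eq:tilting}
\mathbf R\varphi_*\mathcal Hom(\Vc,-):\wt\Dc\arw D^b(\sfX,\varphi_*\mathcal End(\Vc))
\end{equation}
is an equivalence. These statements are local over $\sfX$, so several nodes are allowed.

Take a generator $M$ with $\add(M)=\Sc$, and let $\Vc$ be the quotient of $\varphi^*M$ by its torsion. The conditions on $\Vc$ can be checked after completion at a node. We may thus replace $\sfX$ by the affine cone over the quadric, and $\wt\sfX$ by the total space of $\Oc_\sfE(-1)$, with projection $p$ to $\sfE$. The indecomposable MCM modules over the completed cone are the free module and the completions of the spinor modules
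\begin{equation*}
\bigoplus_{k\geq0}H^0(\sfE,\Gc(k))=\varphi_*p^*\Gc;
\end{equation*}
see \cite{Kno,Yos}. Since $p^*\Gc$ is globally generated, it is the quotient of $\varphi^*\varphi_*p^*\Gc$ by its torsion. Hence, after completion, $\Vc$ is a sum of copies of $\Oc$ and of the bundles $p^*\Gc$, and each of them occurs. So $\Vc$ is locally free and $\Vc|_\sfE$ generates $\Bc_0$.

The vanishing of the higher direct images amounts to
\begin{equation*}
\Ext^i(\Gc_1,\Gc_2(k))=0\qquad(i>0,\ k\geq0),
\end{equation*}
where each $\Gc_j$ is $\Oc$ or a spinor bundle. For $\Gc_2=\Oc$ this is the usual cohomology of line bundles and spinor bundles. For a spinor bundle $\Gc_2$, it holds for $k=0$ by strong exceptionality, and then for all $k$ by induction using Equation~\eqref{eq:spinor}.

Finally, the map $\mathcal End(M)\arw\varphi_*\mathcal End(\Vc)$ is an isomorphism away from the nodes. Its source is reflexive and its target is torsion free, so it is an isomorphism. Thus Equation~\eqref{eq:tilting} identifies $\wt\Dc$ with $\Perf(\Ac)$, and it identifies $\mathbf R\varphi_*$ with $\pi_*$. The claim follows from Proposition~\ref{prop:canonical}.
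\end{proof}

\subsection{The Serre functor}
Serre duality on $\sfX$ gives a decomposition $D^b(\sfX)=\langle\Ec\otimes\omega_\sfX,\Kc\rangle$. For $P\in\Pc$, let $\Serre_\Pc(P)\in\Pc$ be the component of $P\otimes\omega_\sfX[n]$ in $\Kc$. Then $\Serre_\Pc$ is the Serre functor of $\Pc$, and
\begin{equation}\label{eq:serre_duality}
\RHom(P,F)^\vee\simeq\RHom(F,\Serre_\Pc P)\qquad(P\in\Pc,\ F\in\Kc).
\end{equation}

\begin{proposition}\label{prop:serre}
Suppose that $\sfX$ has simple singularities. Let $\Phi$ be the autoequivalence of $\Kc$ which extends $\Serre_\Pc[-2]$. Then the Serre functor of $\wt\Kc$ is $\wt\Phi[2]$.
\end{proposition}
\begin{proof}
Write $\wt\Kc=\Kc_M$ as in Proposition~\ref{prop:canonical}, and let $\Serre$ be its Serre functor. Lemma~\ref{lem:crepant} and Equation~\eqref{eq:serre_duality} give $\Serre\circ\pi^*\simeq\pi^*\circ\Serre_\Pc$. Hence $\Serre$ descends to $\Delta$. We first show that $\Serre[-2]$ preserves $\add(\Ac)\subset\Delta$.

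Let $N$ be a nonfree indecomposable MCM module over $\widehat\Oc_{\sfX,x}$, and let $s_N$ be the corresponding simple $\Ac$-module. It satisfies $\pi_*s_N=0$, so it lies in $\Kc_M$. Consider the Auslander--Reiten sequence \cite{Yos}
\begin{equation*}
0\arw\tau N\arw N'\arw N\arw0.
\end{equation*}
Applying $\Hom(\widehat M_x,-)$ gives a projective resolution of $s_N$. Applying $\Hom(-,\widehat M_x)$ gives the dual complex, which resolves the simple left module $s_{\tau N}^\vee$. Thus $\mathbf R\mathcal Hom_\Ac(s_N,\Ac)\simeq s_{\tau N}^\vee[-2]$. For every perfect $G$ we deduce
\begin{equation*}
\RHom(s_N,G)^\vee\simeq\RHom(G,s_{\tau N}[2]).
\end{equation*}
So $\Serre[-2]$ permutes the objects $s_N$.

Put $\Lambda=\RHom_\Delta(\Ac,\Ac)$, so that $\Delta=\Perf(\Lambda)$. This algebra is connective, and $H^0(\Lambda)$ is the finite-dimensional algebra $\Hom_\Sc(M,M)$. Since $s_N$ is right orthogonal to $\pi^*\Perf(\sfX)$, morphisms to $s_N$ are unchanged in $\Delta$. The $s_N$ are therefore exactly the simple $H^0(\Lambda)$-modules. The complexes $\RHom(G,s_N)$ record the terms of a minimal resolution of a perfect $\Lambda$-module $G$. Hence $G\in\add(\Lambda)$ if and only if all these complexes are concentrated in degree zero. This proves that $\Serre[-2]$ preserves $\add(\Ac)$.

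The functor $\wt\Phi$ also preserves $\add(\Ac)\subset\Delta$, by construction. So $T=\wt\Phi^{-1}\circ\Serre[-2]$ preserves it, and satisfies $T\circ\pi^*\simeq\pi^*$. Now the presentation $\Kc_M\simeq\Kc\times_\Sc\Delta$ is functorially attached to the embedding $\pi^*:\Pc\arw\Kc_M$. Indeed, $\Kc$ is the category of $\Pc$-modules with finite values, $\pi_*$ is the restricted Yoneda functor, and $\Sc$ and $\Delta$ are the quotients by $\Pc$. It follows that $T$ is induced by the identity of $\Kc$ and an autoequivalence of $\Delta$ over $\Sc$. The latter is the identity by Lemma~\ref{lem:cover}. Hence $T\simeq\mathrm{id}$.
\end{proof}

\begin{remark}
The canonical lift does not commute with shifts. For example, the lift of $[1]$ permutes the objects $s_N$, whereas the shift functor of $\wt\Kc$ does not. This is why the shift by two is singled out in Proposition~\ref{prop:serre}.
\end{remark}

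\section{Duality of singular GM varieties}\label{sec:duality}

\subsection{Lagrangian data}
We recall the construction of \cite{IM} and \cite[Section 3]{DK}. Let $A\subset\wedge^3V_6$ be Lagrangian for the wedge product, and put
\begin{equation*}
\Theta_A=\{U\in\Gr(3,V_6)\mid\wedge^3U\subset A\}.
\end{equation*}
The isomorphism $\wedge^3V_6\simeq\wedge^3V_6^\vee$ given by the wedge product sends $A$ to $A^\perp$ and $\wedge^3U$ to $\wedge^3U^\perp$. In particular, $\Theta_A\simeq\Theta_{A^\perp}$.

Fix a hyperplane $V_5\subset V_6$ and a vector $v\notin V_5$. Write the elements of $A$ as $v\wedge\xi+\eta$, with $\xi\in\wedge^2V_5$ and $\eta\in\wedge^3V_5\simeq(\wedge^2V_5)^\vee$. Let $W\subset\wedge^2V_5$ be the space of all $\xi$ which occur. Since $A$ is Lagrangian, $W^\perp=A\cap\wedge^3V_5$, and the formula $q_v(\xi,\xi')=\xi\wedge\eta'$ defines a symmetric bilinear form on $W$. It satisfies
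\begin{equation}\label{eq:quadric}
\ker q_v=\{\xi\mid v\wedge\xi\in A\},\qquad
q_{v+u}(\xi,\xi')=q_v(\xi,\xi')-u\wedge\xi\wedge\xi'\quad(u\in V_5).
\end{equation}
Conversely, every pair $(W,q_v)$ comes from a unique Lagrangian $A$.

We call $V_5$ \emph{admissible} if it contains no member of $\Theta_A$. This means that $\PP(W^\perp)$ avoids $\Gr(3,V_5)$, the projective dual of $\Gr(2,V_5)$. In that case $\ell=\dim W^\perp\leq3$, and
\begin{equation*}
\sfM=\Gr(2,V_5)\cap\PP(W)
\end{equation*}
is a transverse intersection of dimension $6-\ell$. The converse holds for $\ell\leq3$, because a tangent hyperplane is tangent to $\Gr(2,V_5)$ along a plane.

Let $\sfX^{\mathrm{ord}}_{A,V_5}\subset\sfM$ be the zero scheme of the quadratic form $q_v$. By Equation~\eqref{eq:quadric}, replacing $v$ by $v+u$ changes this form by a Pl\"ucker quadric, so the scheme does not depend on $v$.

\begin{lemma}\label{lem:singularities}
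Let $V_5$ be admissible. The map $U\mapsto U\cap V_5$ is a bijection from $\Theta_A$ to the set of points of $\sfM$ at which $q_v|_\sfM$ vanishes to order at least two. The point corresponding to $U$ is a node of $\sfX^{\mathrm{ord}}_{A,V_5}$ if and only if
\begin{equation}\label{eq:node}
A\cap(\wedge^2U\wedge V_6)=\wedge^3U.
\end{equation}
\end{lemma}
\begin{proof}
The conormal space of $\sfM$ in $\PP(W)$ at a point $[\xi]$ is spanned by the differentials of the Pl\"ucker quadrics. By Equation~\eqref{eq:quadric}, the form $q_v|_\sfM$ therefore vanishes to order two at $[\xi]$ if and only if $\xi\in\ker q_{v+u}$ for some $u\in V_5$. This says that $(v+u)\wedge\xi\in A$. Hence the map is well defined and surjective. If two distinct members of $\Theta_A$ had the same intersection with $V_5$, they would span a pencil in $\Theta_A$ with a member inside $V_5$. So the map is injective.

Given $U\in\Theta_A$, choose $v\in U\setminus V_5$ and put $P=U\cap V_5$. The affine tangent space to $\sfM$ at $P$ is $T=(P\wedge V_5)\cap W$. As $\wedge^2P\subset\ker q_v$, the point is a node exactly when the kernel of $q_v|_T$ is one-dimensional. We have
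\begin{equation*}
T^\perp=(\wedge^2P\wedge V_5)+W^\perp,\qquad
\wedge^2U\wedge V_6=(v\wedge P\wedge V_5)\oplus(\wedge^2P\wedge V_5).
\end{equation*}
Since $W^\perp\subset A$, the projection $v\wedge\xi+\eta\mapsto\xi$ maps $A\cap(\wedge^2U\wedge V_6)$ onto $\ker(q_v|_T)$. It is injective, because the nonzero elements of $\wedge^2P\wedge V_5$ are decomposable and $V_5$ is admissible.
\end{proof}

Suppose that $\Theta_A$ is finite and $V_5$ is admissible. By the lemma, $\sfX^{\mathrm{ord}}_{A,V_5}$ is an ordinary GM variety of dimension $5-\ell$. The double cover $\sfX^{\mathrm{sp}}_{A,V_5}\arw\sfM$ branched along it is a special GM variety of dimension $6-\ell$. The two varieties have the same singular points and the same nodes. Every GM variety, in the sense of the introduction, arises in this way, and $A$ is by definition its Lagrangian. The decomposition in Equation~\eqref{eq:ku} satisfies Assumption~\ref{ass:setting}. We write $\Ku(\sfX)^{\mathrm{perf}}=\Ku(\sfX)\cap\Perf(\sfX)$.

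\subsection{Dual quadrics}
Let $q$ be a quadratic form of rank $r\geq3$ on $W\subset\wedge^2V_5$, with kernel $K$. Its dual $q^\vee$ is the form on $K^\perp\subset\wedge^2V_5^\vee$ with kernel $W^\perp$ which induces the inverse of $q$ on $K^\perp/W^\perp\simeq(W/K)^\vee$. Write $\sfQ_0(q)\subset\PP(W)$ for the quadric defined by $q$, and $\sfQ_1(q)\arw\PP(W)$ for the double cover branched along it.

\begin{theorem}[Kuznetsov--Perry]\label{thm:kp}
Let $\epsilon,\epsilon'\in\{0,1\}$ satisfy $\epsilon+\epsilon'\equiv r\pmod2$. Assume that $\PP(K)\cap\Gr(2,V_5)$ and $\PP(W^\perp)\cap\Gr(2,V_5^\vee)$ are empty, and that
\begin{equation*}
\sfX=\Gr(2,V_5)\times_{\PP(\wedge^2V_5)}\sfQ_\epsilon(q),\qquad
\sfY=\Gr(2,V_5^\vee)\times_{\PP(\wedge^2V_5^\vee)}\sfQ_{\epsilon'}(q^\vee)
\end{equation*}
have the expected dimensions. Then $\Ku(\sfX)^{\mathrm{perf}}\simeq\Ku(\sfY)^{\mathrm{perf}}$.
\end{theorem}

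This is the quadratic duality theorem \cite[Theorem 1.4]{KP23}, applied as in \cite[Section 6]{KP23} to the homologically projectively dual pair $\Gr(2,V_5)$ and $\Gr(2,V_5^\vee)$. That theorem is stated for perfect complexes and does not assume that the fiber products are smooth. The parity condition says that the two quadrics are generalized duals in the sense of \cite{KP23}. Both have dimension at least five, which is the length of the Lefschetz decomposition of $\Gr(2,5)$. Hence no spinor bundles occur in the resulting decompositions, and their common component is the perfect Kuznetsov component, up to a twist and a mutation.

\begin{theorem}[Theorem~\ref{thm:intro_duality}]\label{thm:duality}
Let $\sfX$ and $\sfX'$ be GM varieties which are generalized partners or generalized duals. Then $\Ku(\sfX)\simeq\Ku(\sfX')$. If $\sfX$ has only simple singularities, or only nodes, then so does $\sfX'$, and $\wt\Ku(\sfX)\simeq\wt\Ku(\sfX')$.
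\end{theorem}
\begin{proof}
As in \cite{KP23}, we compare two partners through a common dual. Suppose that $\sfX$ and $\sfX'$ are defined by $(A,V_5)$ and $(A,V_5')$. Since $\Theta_A$ is finite, we can choose $v\in V_6$ outside $V_5$, $V_5'$ and all members of $\Theta_A$. The hyperplane $v^\perp\subset V_6^\vee$ is then admissible for $A^\perp$. Of the two GM varieties defined by $(A^\perp,v^\perp)$, let $\sfY$ be the one whose dimension has the same parity as $\dim\sfX$.

The decomposition $V_6=\CC v\oplus V_5$ identifies $v^\perp$ with $V_5^\vee$. Passing from $A$ to $A^\perp$ exchanges the roles of $\xi$ and $\eta$, up to sign. Therefore $\sfY$ is defined by the dual form $q_v^\vee$; compare \cite[Proposition 3.28]{DK}. The two emptiness conditions of Theorem~\ref{thm:kp} express the admissibility of $v^\perp$ and of $V_5$. With $\ell'=\dim\ker q_v\leq3$, we have
\begin{equation*}
r=10-\ell-\ell'\geq4,\qquad\dim\sfX=5-\ell+\epsilon,\qquad\dim\sfY=5-\ell'+\epsilon',
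\end{equation*}
where $\epsilon$ and $\epsilon'$ are zero for ordinary varieties and one for special varieties. Our choice of $\sfY$ gives $\epsilon+\epsilon'\equiv r\pmod2$. Theorem~\ref{thm:kp} applies, and Lemma~\ref{lem:intrinsic}(2) extends its equivalence to $\Ku(\sfX)\simeq\Ku(\sfY)$. The same argument gives $\Ku(\sfX')\simeq\Ku(\sfY)$. This proves the first assertion for partners.

If $\sfX'$ is a generalized dual of $\sfX$, construct $\sfY$ from $\sfX$ in the same way. Then $\sfX'$ and $\sfY$ are partners, so the previous case applies.

For simple singularities, the remaining assertions follow from Proposition~\ref{prop:canonical}(2). For nodes, observe that Equation~\eqref{eq:node} does not involve $V_5$. It is also preserved on passing to $(A^\perp,U^\perp)$, because $\wedge^2U\wedge V_6$ is the affine tangent space to $\Gr(3,V_6)$ at $U$. So $\sfX'$ is nodal whenever $\sfX$ is. Proposition~\ref{prop:nodes} then identifies the two resolutions with the categories in Equation~\eqref{eq:resolved_ku}.
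\end{proof}

\subsection{Serre functors and Clifford categories}

\begin{theorem}[Theorem~\ref{thm:intro_serre}]\label{thm:serre_gm}
Let $\sfX$ be an $n$-dimensional GM variety with simple singularities. There is an autoequivalence $\wt\sigma$ of $\wt\Ku(\sfX)$, with $\wt\sigma^2\simeq\mathrm{id}$, such that $\wt\sigma^{\,n}[2]$ is the Serre functor.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:canonical}(2) and~\ref{prop:serre}, it is enough to find an autoequivalence $\sigma$ of $\Pc=\Ku(\sfX)^{\mathrm{perf}}$ with $\sigma^2\simeq\mathrm{id}$ and $\Serre_\Pc\simeq\sigma^n[2]$. For $n=2$ the canonical bundle is trivial, and we take $\sigma=\mathrm{id}$. For $n\geq3$ we repeat the argument of \cite{Kuz19}, to show that it does not need $\sfX$ to be smooth.

Let $f:\sfX\arw\sfM$ be the map to the hull, and put $\Bc=\langle\Oc,\Uc^\vee\rangle$. The hull has the decomposition $D^b(\sfM)=\langle\Bc,\Bc(1),\ldots,\Bc(\dim\sfM-2)\rangle$; see \cite[Section 2]{KP18}. Define $R(F)=\pr(F(1))$ for $F\in\Pc$. Since $F(1)$ is right orthogonal to $\Bc(1),\ldots,\Bc(n-2)$, there is a functorial triangle
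\begin{equation*}
B_F\arw F(1)\arw R(F),\qquad B_F\in\Bc.
\end{equation*}
Twisting it by $\Oc(k)$ for $0\leq k\leq n-3$ and applying $\pr$, we obtain by induction $R^{n-2}(F)\simeq\pr(F(n-2))$. As $\omega_\sfX\simeq\Oc(2-n)$, this gives
\begin{equation}\label{eq:rotation}
\Serre_\Pc^{-1}\simeq R^{n-2}[-n].
\end{equation}

Suppose that $\sfX$ is special, with covering involution $\iota$. There is a functorial triangle
\begin{equation*}
f^*f_*F(1)\arw F(1)\arw\iota^*F[1].
\end{equation*}
By adjunction $f_*F(1)\in\Bc$. Applying $\pr$ gives $R\simeq\iota^*[1]$, and hence $R^2\simeq[2]$.

Suppose that $\sfX$ is ordinary. There is a functorial triangle
\begin{equation*}
f^*f_*F(2)\arw F(2)\arw F[2].
\end{equation*}
By adjunction $f_*F(2)\in\langle\Bc,\Bc(1)\rangle$, and its component in $\Bc(1)$ pulls back to $B_F(1)$. Taking the cones of the maps from $B_F(1)$ to the first two terms, we obtain a functorial triangle $B'\arw R(F)(1)\arw F[2]$ with $B'\in\Bc$. Applying $\pr$ gives $R^2\simeq[2]$ again.

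In both cases $\sigma=R[-1]$ has the required properties, by Equation~\eqref{eq:rotation}.
\end{proof}

For the last statement we use \cite[Theorems 1 and 4.6]{GRZ}. For a general one-nodal ordinary GM fourfold, the category in Equation~\eqref{eq:resolved_ku} is $D^b(\sfS,\alpha)$, where $\sfS$ is a degree-two $K3$ surface and $\alpha$ is a Brauer class. For a general one-nodal ordinary GM fivefold, it is the Clifford category of a projection to $\PP^2$ of a Verra threefold, that is, of a smooth divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$.

\begin{corollary}[Theorem~\ref{thm:intro_clifford}]\label{cor:clifford}
Fix $U\in\Gr(3,V_6)$, and let $A$ be a general Lagrangian containing $\wedge^3U$. Every GM variety $\sfX$ with Lagrangian $A$ or $A^\perp$, ordinary or special, is one-nodal. If $\dim\sfX$ is odd, then $\wt\Ku(\sfX)$ is equivalent to the Clifford category of a Verra threefold. If $\dim\sfX$ is even, then $\wt\Ku(\sfX)\simeq D^b(\sfS,\alpha)$ for a twisted degree-two $K3$ surface.
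\end{corollary}
\begin{proof}
The Lagrangians containing $\wedge^3U$ form a Lagrangian Grassmannian $\Sigma$. For $\ell=0,1$, let $\Sigma_\ell$ be the variety of pairs $(A,V_5)$ with $A\in\Sigma$, $U\not\subset V_5$ and $\dim(A\cap\wedge^3V_5)\geq\ell$. The stabilizer of $U$ acts transitively on these hyperplanes. The fiber of $\Sigma_\ell$ over one of them is $\Sigma$ for $\ell=0$, and a Schubert divisor for $\ell=1$. Hence $\Sigma_\ell$ is irreducible, and equality holds at its general point.

The projection $\Sigma_\ell\arw\Sigma$ is surjective. For $\ell=1$, this is because the hyperplanes with $A\cap\wedge^3V_5\neq0$ form the zero locus of a sextic form, the dual Eisenbud--Popescu--Walter sextic \cite{DK}. This locus cannot be contained in the plane of hyperplanes through $U$.

Fix $V_5$ and $v\in U\setminus V_5$. A Lagrangian $A\in\Sigma$ with $\dim(A\cap\wedge^3V_5)=\ell$ is the same as a linear space of codimension $\ell$ through the point $U\cap V_5\in\Gr(2,V_5)$, together with a quadratic form on it which is singular at that point. These are the data used in \cite{GRZ}. A general $A\in\Sigma$ is therefore the Lagrangian of a general one-nodal ordinary fivefold and of a general one-nodal ordinary fourfold. One of the two is a generalized partner or dual of $\sfX$. The result follows from Lemma~\ref{lem:singularities} and Theorem~\ref{thm:duality}.
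\end{proof}

\end{document}
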